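\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\qp}{\mathbf{Q}_p}
\newcommand{\zpe}{\mathbf{Z}_p^\times}
\newcommand{\Robba}{\mathscr{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Sm}{\mathscr{S}_m}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Ddif}{\mathbf{D}_{\mathrm{dif}}}
\newcommand{\Dpst}{\mathbf{D}_{\mathrm{pst}}}
\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
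\newcommand{\Nrig}{\mathbf{N}_{\mathrm{rig}}}
\newcommand{\Tr}{\mathrm{Tr}}

\title[The local $L$-function as a Mellin transform]{The local $L$-function of a de Rham $(\varphi,\Gamma)$-module as a Mellin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rodrigues Jacinto's theorem that the Bloch--Kato logarithms and dual exponentials of an Iwasawa class of a de Rham $(\varphi,\Gamma)$-module are the values of an analytic function on an open subset of weight space. The function is given by one explicit series. Its values at negative twists follow from those at positive twists by continuity, so that no reciprocity law is used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note gives a new proof of the main theorem of \cite{RJ}, which extends Perrin-Riou's logarithm to de Rham $(\varphi,\Gamma)$-modules.

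Let $D$ be such a module over the Robba ring, with Hodge--Tate weights $\geq 0$. An element $z\in D^{\psi=1}$ defines an Iwasawa cohomology class $\mu_z$. This class can be specialised at $\eta\chi^{-j}$, where $\eta$ has finite order and $\chi$ is the cyclotomic character. Applying $\exp^*$ if $j\geq0$, or $\exp^{-1}$ if $j\ll0$, produces a vector of $\DdR(D)$. We write $\log$ for either map. The problem is to interpolate these vectors on the weight space $\X$.

\subsection{Perrin-Riou's logarithm}
For crystalline representations the problem is solved by Perrin-Riou's construction \cite{PR} together with her explicit reciprocity law, proved by Colmez \cite{Col98}, Benois and Kato--Kurihara--Tsuji, and again by Berger \cite{Ber03}. De Rham versions are due to Colmez \cite{Col98}, Cherbonnier--Colmez \cite{CC} and Nakamura \cite{Nak}, but their maps do not take values in functions on $\X$.

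\subsection{The de Rham case}
Rodrigues Jacinto discovered that one does get a function near the sufficiently ramified characters.

\begin{theorem}[{Thm.~\ref{main}; \cite[Thm.~I.1]{RJ}}]
There are an open set $\U_D\subseteq\X$, which depends only on $\Dpst(D)$ and contains all locally algebraic characters of large conductor, and a unique $\Lambda_{D,z}\in\mathcal O(\U_D)\otimes\DdR(D)$ such that
\[
\Lambda_{D,z}(\eta^{-1}\chi^j)=\Gamma^*(j+1)\,p^{n(j+1)}\,\log\Big(\int_\Gamma\eta\chi^{-j}\cdot\mu_z\Big)\otimes\mathbf e^{\mathrm{dR},\vee}_{\eta,-j}
\]
whenever $\eta^{-1}\chi^j\in\U_D$, the conductor of $\eta$ is $p^n$, and $j\geq0$ or $j\ll0$.
\end{theorem}

Theorem \ref{main} describes $\U_D$ and bounds it in terms of a conductor. Two details of the printed statement of \cite{RJ} need correcting, one of them being $\eta^{-1}$ for $\eta$ on the left; see Remark \ref{compare}. Taking Kato's Euler system for $z$ gives the $p$-adic $L$-functions of supercuspidal modular forms. Their relation to complex $L$-values and their functional equation are obtained in \cite{RJ} by combining the formula above with other theorems, and we do not return to those applications.

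\subsection{The proof}
The argument of \cite{RJ} is the only earlier one I know. It bounds the connection $\partial$ on $\Nrig(D)$ by means of the $p$-adic monodromy theorem, and interpolates the powers of $\partial$ by a function on $\X$ with values in an LF-space. It then determines where this function can be localised at $\zeta_{p^n}-1$. Finally it identifies the values through Nakamura's reciprocity law \cite[Thm.~3.10]{Nak}, which calls for iterated primitives of $z$ and for an auxiliary operator $\nabla_h$. We replace all of this by the two steps below. The monodromy theorem appears only at the end, to relate $\U_D$ to $\Dpst(D)$.

\subsubsection{A Mellin transform}
The Taylor expansion of $z$ at $\zeta_{p^n}-1$ is a finite sum $\sum_a\zeta_{p^n}^ae^{at/p^n}g_a(t)$, where the $g_a$ converge on a disc that does not depend on $n$. The function we want is then
\[
\xi\longmapsto\sum_{p\nmid a}\Big(g_a\big(p^n\tfrac{d}{dx}\big)\xi\Big)(a).
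\]
Its value at $\eta^{-1}\chi^j$, for $j\geq0$, is essentially $j!$ times a Taylor coefficient of $z$, and this coefficient is a dual exponential.

\subsubsection{Negative twists}
Let $j<0$. If the specialisation of $\mu_z$ is $\exp(d)$, then a multiple of $z$ has the form $(\gamma-1)w$, for the twisted action of a generator $\gamma$ of $\Gamma$, and the polar part of $w$ is given by $d\,t^j$. We compare the coefficients of $t^{j+s}$ for large integers $s$ and let $s$ tend to $0$ $p$-adically. The zero of $\chi(\gamma)^s-1$ cancels the pole of $(j+s)!/s!$, and the limit is the required formula.

\subsubsection{Sources}
From \cite{RJ} we take the idea of reading the values off the expansion of $z$ in $\Nrig(D)$, and that of using a high power of $\varphi$ to make a binomial series converge (cf.\ \cite[Prop.~I.13]{RJ}). Our series has the shape of Washington's formula for the Kubota--Leopoldt function \cite[Thm.~5.11]{Was}. Gaining convergence from Frobenius is Dwork's trick. The computation of $\exp^*$ is that of \cite{CC}. Division by $\gamma-1$ is central to \cite{Ber03} and \cite{Nak}, and \cite[\S2.2]{IN} relates $\exp$ to $\exp^*$ through the derivative of a distribution. The limit in $s$ imitates the classical computation of the residues of a Mellin transform; I have not seen it used in this setting.

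\subsection{Plan}
Chapter I constructs $\Lambda_{D,z}$ and proves the interpolation formula. Chapter II bounds its domain in terms of $\Dpst(D)$.

\section*{Notation}

\begin{itemize}
\item The prime $p$ is arbitrary; $q=p$ if $p>2$ and $q=4$ if $p=2$. Fix compatible primitive roots of unity $\zeta_{p^n}$, and put $F_n=\qp(\zeta_{p^n})$ and $r_n=v_p(\zeta_{p^n}-1)=1/(p^{n-1}(p-1))$. Thus $r_n\leq\frac12$ for $n\geq v_p(q)$. Let $\Gamma=\mathrm{Gal}(F_\infty/\qp)$ and $\Gamma_n=\mathrm{Gal}(F_\infty/F_n)$, and define $\sigma_a\in\Gamma$ by $\chi(\sigma_a)=a$.

\item The coefficient field $L$ is finite over $\qp$, and is enlarged when we evaluate at a character. Put $L_n=L\otimes_{\qp}F_n$, $L_\infty[[t]]=\bigcup_nL_n[[t]]$ and $L_\infty((t))=\bigcup_nL_n((t))$. The coefficient of $t^i$ in $f$ is $[f]_i$. On a finite-dimensional vector space, $v_p$ is the valuation defined by some basis.

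\item $\E_n$ is the ring of analytic functions over $L$ on the annulus $0<v_p(T)\leq r_n$, and $v_n$ is the Gauss valuation on the circle $v_p(T)=r_n$. The Robba ring $\Robba=\bigcup_n\E_n$ carries the usual $\varphi$, $\psi$ and $\Gamma$. Put $t=\log(1+T)$ and $\partial=(1+T)\frac d{dT}$.

\item $\X$ is the rigid space of characters of $\zpe$. It is a finite union of open discs with coordinate $u_\xi=\xi(\exp q)$, and $\omega_\xi=q^{-1}\log u_\xi$ is the weight of $\xi$. For $\eta$ of finite order and conductor $p^{c(\eta)}$, we let $\B(\eta,N)$ be the disc $v_p(u_\xi-u_\eta)>p^{N-c(\eta)}$ in the component of $\eta$.

\item If $c(\eta)=n\geq1$, the Gauss sum $G(\eta)=\sum_{b\in(\Z/p^n)^\times}\eta(b)\zeta_{p^n}^b$ is a unit of $L_n$. With $\eta^{-1}(a)=0$ for $p\mid a$, we have
\begin{equation}\label{gauss}
\sigma_bG(\eta)=\eta^{-1}(b)G(\eta),\qquad\Tr_{L_n/L}\big(G(\eta)^{-1}\zeta_{p^n}^a\big)=\eta^{-1}(a).
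\end{equation}

\item $\Gamma^*(j+1)$ is $j!$ for $j\geq0$, and $(-1)^{j+1}/(-j-1)!$ for $j<0$. The Hodge--Tate weight of $\chi$ is $1$.
\end{itemize}

\renewcommand{\thesection}{\Roman{section}}

\section{The local $L$-function}

\subsection{Main result}
The statement involves an integer $m$ that is \emph{admissible} for $D$, in the sense of Definition \ref{adm}.

\begin{theorem}\label{main}
Let $D$ be a de Rham $(\varphi,\Gamma)$-module over $\Robba$ with Hodge--Tate weights $\geq0$, and let $z\in D^{\psi=1}$.

{\rm(i)} Let $m$ be admissible, $N(D)=m+5$ and $\U_D=\bigcup_{c(\eta)>m}\B(\eta,N(D))$. There is a unique $\Lambda_{D,z}\in\mathcal O(\U_D)\otimes\DdR(D)$ such that
\begin{equation}\label{interp}
\Lambda_{D,z}(\eta^{-1}\chi^j)=\Gamma^*(j+1)\,p^{n(j+1)}\,\log\Big(\int_\Gamma\eta\chi^{-j}\cdot\mu_z\Big)\otimes\mathbf e^{\mathrm{dR},\vee}_{\eta,-j}
\end{equation}
for $\eta^{-1}\chi^j\in\U_D$ and $n=c(\eta)$. Here either $j\geq0$ and $\log=\exp^*$, or $j<0$, the map $\exp$ is bijective and $\log=\exp^{-1}$.

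{\rm(ii)} Every large integer is admissible, and admissibility depends only on $\Dpst(D)$. Suppose that $D$ becomes semistable over a finite Galois extension $K/\qp$, and let $c_K\geq0$ be an integer such that the upper ramification group $\mathrm{Gal}(K/\qp)^{c_K}$ is trivial. Then $m=c_K+2$ is admissible.
\end{theorem}

\begin{remark}\label{compare}
The statement differs from \cite[Thm.~I.1]{RJ} in two details. The examples of \S\ref{cris} show that both changes are necessary.
\begin{itemize}
\item In \cite{RJ} the value \eqref{interp} is placed at $\eta\chi^j$. On a disc with a chosen centre $\eta$ this is only a change of variable: the function constructed there is $\eta\kappa\mapsto\Lambda_{D,z}(\eta^{-1}\kappa)$. But a disc has many centres, and the inverse is needed for the resulting functions to agree.
\item The printed lower bound for $c(\eta)$ is the level of overconvergence of $D$. The proof in \cite{RJ} works with a larger integer $m(\Delta)$ (see \S I.3.2 and Thm.~I.15 there). That integer is admissible by Remark \ref{RJlevel}, so we cover all the conductors treated there.
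\end{itemize}
\end{remark}

\subsection{Background on $(\varphi,\Gamma)$-modules}

\subsubsection{Localisation}
Say that a $(\varphi,\Gamma)$-module $D$ has \emph{level} $m\geq1$ if, in some basis, the matrix of $\varphi$ is invertible over $\E_{m+1}$. This holds for all large $m$. For $n\geq m$, the $\E_n$-span $D_n$ of such a basis is independent of the basis and stable under $\Gamma$ \cite[Thm.~I.3.3 and its proof]{Ber08}. From $\E_{n+1}=\bigoplus_{i=0}^{p-1}(1+T)^i\varphi(\E_n)$ we get
\begin{equation}\label{dec}
D_{n+1}=\bigoplus_{i=0}^{p-1}(1+T)^i\varphi(D_n).
\end{equation}
So $\psi(D_{n+1})=D_n$, and an eigenvector of $\psi$ with nonzero eigenvalue lies in $D_m$.

Let $\iota_n:\E_n\to L_n[[t]]$ send $1+T$ to $\varepsilon_n=\zeta_{p^n}e^{t/p^n}$; note that $\iota_n(t)=t/p^n$. Put $\Ddif^+(D)=\varinjlim_nL_n[[t]]\otimes_{\E_n}D_n$, with transition maps induced by $\varphi$, and $\Ddif(D)=\Ddif^+(D)[1/t]$. The resulting maps $\iota_n:D_n[1/t]\to\Ddif(D)$ commute with $\Gamma$ and satisfy $\iota_{n+1}\varphi=\iota_n$. By definition $\DdR(D)=\Ddif(D)^\Gamma$.

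\subsubsection{The differential equation $\Nrig(D)$}
From now on $D$ is as in Theorem \ref{main} and $V=\DdR(D)$. Then $\Ddif(D)=L_\infty((t))\otimes V$, and the condition on the weights says that $\Ddif^+(D)\subseteq L_\infty[[t]]\otimes V$. By Berger's theorem (\cite[Thm.~III.2.3]{Ber08}, \cite[Thm.~3.5]{Nak}),
\[
\Delta=\Nrig(D)=\{y\in D[1/t]:\ \iota_ny\in L_\infty[[t]]\otimes V\text{ for all }n\gg0\}
\]
is a $(\varphi,\Gamma)$-module with $\Delta[1/t]=D[1/t]$ and $\Ddif^+(\Delta)=L_\infty[[t]]\otimes V$. It contains $D$. It has a connection $\partial$, which preserves the $\Delta_n$ and satisfies $\iota_n\partial=p^n\frac d{dt}\iota_n$. Hence
\begin{equation}\label{taylor}
\iota_ny=\sum_{l\geq0}p^{-nl}\,[\iota_n\partial^ly]_0\,\frac{t^l}{l!}\qquad(y\in\Delta_n).
\end{equation}

\subsubsection{Exponential maps}\label{exps}
We use the normalisations of \cite[\S\S I.2.8--I.2.9]{RJ}. Let $\delta=\eta\chi^{-j}$. We identify $D(\delta)$ with $D$, with $\Gamma$ acting by $\sigma_a*x=\delta(a)\sigma_a(x)$. Then $\DdR(D(\delta))=G(\eta)t^jV$, and tensoring with $\mathbf e^{\mathrm{dR},\vee}_{\eta,-j}$ is the map $G(\eta)t^jd\mapsto d$.

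Let $\Gamma'$ be the $p$-torsion subgroup of $\Gamma$, which is trivial unless $p=2$, and let $\pi$ be the projector onto the invariants of $\Gamma'$ under $*$. Choose $\gamma\in\Gamma$ generating $\Gamma/\Gamma'$ topologically, and put $\tau=\frac{p-1}p\log\chi(\gamma)$. The group $H^1(D(\delta))$ is computed by the $(\psi,\gamma)$-complex of $\pi D$, whose coboundaries are the pairs $(\gamma*w-w,\ \psi w-w)$ with $w\in\pi D$. The three maps that occur in \eqref{interp} are as follows.
\begin{itemize}
\item[(a)] $\int_\Gamma\delta\cdot\mu_z$ is the class of $(\tau\pi z,0)$.
\item[(b)] $\exp^*$ sends the class of $(x,x')$ to the unique $\alpha\in\DdR(D(\delta))$ such that, for $l\gg0$, we have $\iota_lx-\log\chi(\gamma)\,\alpha=\gamma*f-f$ for some $f\in\Ddif(D)$.
\item[(c)] For $\alpha\in\DdR(D(\delta))$ there is $w\in\pi D[1/t]$ with $\iota_lw-\alpha\in\Ddif^+(D)$ for all $l\gg0$, and $\exp(\alpha)$ is the class of $(\gamma*w-w,\ \psi w-w)$.
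\end{itemize}
Items (b) and (c) spell out the definitions of \cite[\S\S2.3--2.4]{Nak}. They are moved from the $(\varphi,\gamma)$-complex by the usual quasi-isomorphism $(x,x')\mapsto(x,-\psi x')$.

\subsection{Construction and interpolation}

\subsubsection{Admissible integers}
Put
\[
\Sm=\Big\{\sum_{l\geq0}b_l\frac{t^l}{l!}\in L[[t]]\ :\ v_p(b_l)+\big(m+\tfrac34\big)l\text{ is bounded below}\Big\}.
\]
This is a ring, because binomial coefficients are integers, and it contains $e^{\pm t/p^m}$.

\begin{definition}\label{adm}
An integer $m\geq v_p(q)$ is \emph{admissible} if $\Delta$ has level $m$ and $\iota_m(\Delta_m)\subseteq F_m\otimes_{\qp}\Sm\otimes_LV$.
\end{definition}

\begin{lemma}\label{large}
Every large integer $m$ is admissible.
\end{lemma}

\begin{proof}
Fix a level $k$ of $\Delta$ such that $\iota_k(\Delta_k)\subseteq L_k[[t]]\otimes V$, and extend $v_k$ to $\Delta_k$ by means of a basis. On $\E_k$ the operator $\partial$ lowers $v_k$ by at most $r_k$. By the Leibniz rule, it lowers $v_k$ on $\Delta_k$ by at most some constant $C\geq0$. The map $y\mapsto[\iota_ky]_0$ is bounded for $v_k$, since it is evaluation at a point of the circle $v_p(T)=r_k$. So \eqref{taylor} gives $\iota_k(\Delta_k)\subseteq F_k\otimes\Sm\otimes V$ for $m\geq k+C$. In the same way $\iota_m(\E_m)\subseteq F_m\otimes\Sm$ once $r_m\leq\frac12$. Finally, $\Delta_m$ is spanned over $\E_m$ by $\varphi^{m-k}(\Delta_k)$, and $\iota_m\varphi^{m-k}=\iota_k$.
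\end{proof}

For the rest of the chapter we fix an admissible $m$. Let $\eta$ have conductor $p^n$ with $n>m$. For $i\in\Z$, define $\lambda_{\eta,i}:\Ddif(D)\to V$ by
\[
\lambda_{\eta,i}(f)=p^{-l}\,\Tr_{L_l/L}\big(G(\eta)^{-1}[f]_i\big)\qquad\text{for }f\in L_l((t))\otimes V,\ l\geq n.
\]
This does not depend on $l$. Let $*$ be the action twisted by $\eta\chi^{-j}$. By \eqref{gauss}, for $d\in V$ and $s\in\Z$,
\begin{equation}\label{equiv}
\lambda_{\eta,j}\big(G(\eta)t^jd\big)=\tfrac{p-1}p\,d,\qquad\lambda_{\eta,j+s}(\sigma_a*f)=a^s\,\lambda_{\eta,j+s}(f).
\end{equation}
In particular $\lambda_{\eta,j+s}\circ\pi=\lambda_{\eta,j+s}$ when $s$ is even.

For $l\geq m$ and $0<i<p$, the trace of $\zeta_{p^{l+1}}^i$ to $F_l$ is zero. So \eqref{dec} gives $\iota_l\psi=p^{-1}\Tr_{L_{l+1}/L_l}\iota_{l+1}$ on $\Delta_{l+1}[1/t]$. Consequently
\begin{equation}\label{level}
\lambda_{\eta,i}(\iota_lw)=\lambda_{\eta,i}(\iota_nw)\qquad\text{if }w\in\Delta_m[1/t],\ \psi w=w,\ l\geq n.
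\end{equation}

\subsubsection{The Mellin transform}
For $n>m$, let $\U_n=\bigcup_{c(\eta)=n}\B(\eta,m+5)$, a finite union of discs.

\begin{proposition}\label{mellin}
For every $y\in\Delta_n$ there is a unique $\M_n(y)\in\mathcal O(\U_n)\otimes V$ such that
\begin{equation}\label{mel}
\M_n(y)(\eta^{-1}\chi^j)=j!\,p^{n(j+1)}\,\lambda_{\eta,j}(\iota_ny)
\end{equation}
whenever $c(\eta)=n$, $j\geq0$ and $\eta^{-1}\chi^j\in\U_n$.
\end{proposition}

\begin{proof}
The points $\eta^{-1}\chi^{(p-1)p^r}$ accumulate at $\eta^{-1}$, which proves uniqueness on each disc.

By \eqref{dec} we can write $y=\sum_i(1+T)^i\varphi^{n-m}(y_i)$ with $y_i\in\Delta_m$, so that $\iota_ny=\sum_i\varepsilon_n^i\,\iota_m(y_i)$. Since $m$ is admissible and $\zeta_{p^m}=\varepsilon_n^{p^{n-m}}e^{-t/p^m}$, this can be rewritten as a finite sum over integers $a$:
\[
\iota_ny=\sum_a\varepsilon_n^a\,g_a,\qquad g_a=\sum_{l\geq0}b_{a,l}\frac{t^l}{l!}\in\Sm\otimes V.
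\]
Define
\begin{equation}\label{series}
\M_n(y)(\xi)=\sum_{p\nmid a}\xi(a)\sum_{l\geq0}\binom{\omega_\xi}l\Big(\frac{p^n}a\Big)^lb_{a,l}.
\end{equation}

\emph{Values.} The weight of $\eta^{-1}\chi^j$ is $j$. By \eqref{gauss}, for $j\geq 0$,
\[
j!\,p^{n(j+1)}\lambda_{\eta,j}(\iota_ny)=\sum_{p\nmid a}\eta^{-1}(a)\,j!\,p^{nj}\big[e^{at/p^n}g_a\big]_j=\sum_{p\nmid a}\eta^{-1}(a)\sum_{l=0}^j\binom jla^{j-l}p^{nl}b_{a,l},
\]
which is \eqref{series} at $\xi=\eta^{-1}\chi^j$.

\emph{Convergence.} Put $h=n-m-1\geq0$. If $\xi\in\U_n$, then $u_\xi$ is a root of unity times $1+x$, with $v_p(x)>p^{4-h}$. Since $p^i\geq i+1$ for every $i\in\Z$,
\[
v_p(\omega_\xi)\geq\inf_{k\geq0}\big(p^{4-h+k}-k\big)-v_p(q)\geq3-h.
\]
Hence $v_p(\omega_\xi-i)\geq\min(3,v_p(i))-h$ for all $i\in\Z$. At least $l/p^k$ of the integers $0\leq i<l$ are divisible by $p^k$, and $v_p(l!)\leq\sum_{k\geq1}l/p^k$. Therefore
\[
v_p\binom{\omega_\xi}l\geq-hl-\sum_{k\geq4}\frac l{p^k}\geq-\big(h+\tfrac18\big)l.
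\]
On the other hand $v_p(p^{nl}b_{a,l})\geq(h+\frac14)l-C$ for some constant $C$. So the $l$-th term of \eqref{series} is an analytic function of valuation at least $l/8-C$ on $\U_n$, and the series converges uniformly.
\end{proof}

Since $z\in\Delta^{\psi=1}\subseteq\Delta_m$, the function $\M_n(z)$ is defined for every $n>m$. In the next two propositions, $c(\eta)=n>m$, $\eta^{-1}\chi^j\in\U_n$ and $\delta=\eta\chi^{-j}$. We write $\lambda_i$ for $\lambda_{\eta,i}$.

\subsubsection{Interpolation of the dual exponentials}

\begin{proposition}\label{dual}
If $j\geq0$ and $\exp^*(\int_\Gamma\delta\cdot\mu_z)=G(\eta)t^jd$, then $\M_n(z)(\eta^{-1}\chi^j)=j!\,p^{n(j+1)}d$.
\end{proposition}

\begin{proof}
By (a) and (b) of \S\ref{exps}, for large $l$ and some $f$ we have
\[
\tau\pi\iota_lz-\log\chi(\gamma)\,G(\eta)t^jd=\gamma*f-f.
\]
Apply $\lambda_j$. By \eqref{equiv} and \eqref{level} we get $\tau\lambda_j(\iota_nz)-\tau d=0$. Now use \eqref{mel}.
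\end{proof}

\subsubsection{Interpolation of the exponentials}

\begin{proposition}\label{expo}
If $j<0$ and $\int_\Gamma\delta\cdot\mu_z=\exp(G(\eta)t^jd)$, then $\M_n(z)(\eta^{-1}\chi^j)=\Gamma^*(j+1)\,p^{n(j+1)}d$.
\end{proposition}

\begin{proof}
Take $w$ as in (c) of \S\ref{exps}. The cocycles in (a) and (c) differ by a coboundary. After changing $w$ by an element of $\pi D$, we therefore have
\[
\gamma*w-w=\tau\pi z,\qquad\psi w=w,\qquad\iota_lw\in G(\eta)t^jd+L_\infty[[t]]\otimes V\quad(l\gg0).
\]
Put $y=t^{-j}w$. The third relation shows that $y\in\Delta$. The second gives $\psi y=p^jy$, so $y\in\Delta_m$. As $\iota_ny=p^{nj}t^{-j}\iota_nw$, formula \eqref{mel} reads
\begin{equation}\label{aux}
\M_n(y)(\eta^{-1}\chi^s)=s!\,p^{n(j+s+1)}\,\lambda_{j+s}(\iota_nw)\qquad(s\geq0,\ \eta^{-1}\chi^s\in\U_n).
\end{equation}
Since $j<0$, the map $\lambda_j$ kills $L_\infty[[t]]\otimes V$. So \eqref{level}, the third relation and \eqref{equiv} give, for $s=0$,
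\[
\M_n(y)(\eta^{-1})=p^{n(j+1)}\,\tfrac{p-1}p\,d.
\]

Now let $s=(p-1)p^r$ with $r$ large. Then $s$ is even, $j+s\geq0$, and both $\eta^{-1}\chi^s$ and $\eta^{-1}\chi^{j+s}$ lie in $\U_n$. The first relation and \eqref{equiv} give
\[
\tau\,\lambda_{j+s}(\iota_nz)=(\chi(\gamma)^s-1)\,\lambda_{j+s}(\iota_nw).
\]
By \eqref{mel} and \eqref{aux}, this says that
\[
\M_n(z)(\eta^{-1}\chi^{j+s})=\frac{(j+s)!}{(s-1)!}\cdot\frac{\chi(\gamma)^s-1}{s\,\tau}\cdot\M_n(y)(\eta^{-1}\chi^s).
\]
Let $r\to\infty$, so that $s\to0$ in $\Z_p$ and $\chi^s\to1$ in $\X$. The left side tends to $\M_n(z)(\eta^{-1}\chi^j)$. The first factor on the right is $\prod_{0<i<-j}(s-i)^{-1}$, which tends to $\Gamma^*(j+1)$. The second tends to $\log\chi(\gamma)/\tau=\frac p{p-1}$. The third tends to $\M_n(y)(\eta^{-1})$, which was computed above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $c(\eta)=n>m$, then $v_p(u_\eta-1)=r_{n-v_p(q)}\leq p^{3-n}$. So $\U_n$ lies on the circles $v_p(u_\xi-1)=r_{n-v_p(q)}$. The $\U_n$ are therefore disjoint, and an affinoid of $\X$ meets only finitely many of them. We may thus define $\Lambda_{D,z}$ to be $\M_n(z)$ on $\U_n$.

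We have $v_p(u_{\chi^j}-1)\geq v_p(q)>r_1$, so $\eta^{-1}\chi^j\in\U_n$ forces $c(\eta)=n$. Formula \eqref{interp} now follows from Propositions \ref{dual} and \ref{expo}, and uniqueness from Proposition \ref{mellin}. Note also that $\U_D$ contains every $\eta^{-1}\chi^j$ with $c(\eta)>m+5$.
\end{proof}

\begin{remark}
The bijectivity assumed in Theorem \ref{main}(i) is automatic, so \eqref{interp} holds at all the points $\eta^{-1}\chi^j$ of $\U_D$. Let $j<0$. Proposition \ref{expo} with $z=0$ shows that $\exp$ is injective. By the Euler characteristic formula and duality \cite{Liu}, it remains to see that $H^0(D(\delta))$ and $\mathrm{Hom}_{\varphi,\Gamma}(D,\Robba(\delta^{-1}\chi))$ vanish. The first embeds in $\mathrm{Fil}^0\DdR(D(\delta))=0$. An element of the second maps $\Delta$ to $\Delta'=t^{-j-1}\Robba(\delta^{-1}\chi)$, and it maps $\Delta_m$ to $\Delta'_m$ because it commutes with $\psi$. It therefore maps $V\subseteq L_m[[t]]\otimes\Delta_m$ into $(L_m[[t]]\otimes\Delta'_m)^\Gamma$, which is zero since $c(\eta)>m$. So the element is zero.
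\end{remark}

\subsubsection{The crystalline case, and two examples}\label{cris}
If $D$ is crystalline, then $\Delta=\Robba\otimes\Dcris(D)$ and $m=v_p(q)$ is admissible. Suppose that $z=\int_{\Z_p}(1+T)^x\nu$ for a distribution $\nu$ with values in $\Dcris(D)$. Then $\iota_nz=\varphi^{-n}\int_{\Z_p}\varepsilon_n^x\,\nu$, where $\varphi$ is the Frobenius of $\Dcris(D)$. By \eqref{gauss} and \eqref{mel}, we recover the usual formula $\Lambda_{D,z}(\xi)=\varphi^{-n}\int_{\zpe}\xi\cdot\nu$ on $\U_n$.

In particular, take $D=\Robba$, $a=\exp q$ and $z=\sum_{k\geq0}\varphi^k\big((1+T)^a-(1+T)\big)$. The right side of \eqref{interp} is then $u_\eta^{-1}a^j-1$. This justifies the two changes described in Remark \ref{compare}.
\begin{itemize}
\item A function with this value at $\eta\chi^j$ equals $u_\eta^{-2}u_\xi-1$ on $\B(\eta,N)$. For any $N$, and $c(\eta)$ large, this disc has another centre $\eta'$ of the same conductor with $u_{\eta'}^2\neq u_\eta^2$. So no function takes the value \eqref{interp} at $\eta\chi^j$ for all $\eta$.
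\item Let $\rho$ have finite order and large conductor. The module $\Robba(\rho)$ has level $1$. For the element $z$ of $\Robba(\rho)$ and $0<n=c(\eta)<c(\rho)$, the right side of \eqref{interp} is a fixed nonzero vector times $p^{(n-c(\rho))(j+1)}(u_{\eta\rho}^{-1}a^j-1)$. This is unbounded along $j=(p-1)p^r$. So it is not enough that $c(\eta)$ exceed the level of $D$.
\end{itemize}

\section{The domain of the local $L$-function}

This chapter proves the assertions of Theorem \ref{main}(ii) that are not contained in Lemma \ref{large}.

\subsection{Notation and complements}
Let $\G=\mathrm{Gal}(\overline{\mathbf Q}_p/\qp)$, let $K$ be as in Theorem \ref{main}(ii), and put $H=\mathrm{Gal}(KF_\infty/F_\infty)$. Let $W$ be the $(\varphi,N,\mathrm{Gal}(K/\qp))$-module $\Dpst(D)$, taken over the maximal unramified subfield $K_0$ of $K$. In Berger's form \cite[Thms.~A and C, \S II.2]{Ber08}, the monodromy theorem says that such a $K$ exists and that
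\[
\Delta=\big(\Robba_K[\ell_T]\otimes_{K_0}W\big)^{H,\,N=0}.
\]
Here $\Robba_K$ is the Robba ring of $K$, and $\partial$ kills $W$. The operators $\varphi$, $\G$ and $\partial$ act on the variable $\ell_T$ as they would on $\log T$, and $N$ acts on $\Robba_K[\ell_T]$ as $-\frac p{p-1}\,d/d\ell_T$. Admissibility is a property of $\Delta$, so it depends only on $W$.

We recall the description of $\Robba_K$ (cf.\ \cite[\S I.2]{Ber08}, \cite[\S\S6--7]{Col08}). The field of norms $\mathbf E_K$ is a Galois extension of $\mathbf F_p((T))$ with group $H$. Let $e$ be its ramification index and $\beta$ the $T$-adic valuation of its different. Expand $T$ in a uniformiser of $\mathbf E_K$ and lift the expansion to $P\in X^e\mathscr O[[X]]^\times$, where $\mathscr O$ is the ring of Witt vectors of the residue field. Then $\Robba_K$ is the Robba ring in $X$ over $\mathscr O[1/p]$, with $T=P(X)$. Modulo $p$, the series $P'$ vanishes to order $e\beta$. Hence
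\begin{equation}\label{diff}
v_p(P'(X))=\beta\,v_p(T)\qquad\text{at all points where }\beta\,v_p(T)<1.
\end{equation}

Let $B_n\subseteq\Robba_K$ be the ring of functions on $0<v_p(X)\leq r_n/e$. Suppose that $n\geq v_p(q)$ and $2\beta r_n<1$. Then $B_n$ is stable under $\G$, and $\varphi(B_n)\subseteq B_{n+1}$. Indeed, for $g\in\G$ or $g=\varphi$, the element $g(X)$ is the root of $P^g(Y)=g(T)$ that Newton's method produces from a root modulo $p$ in $X\mathscr O[[X]]^\times$, respectively from $X^p$. By \eqref{diff}, the derivative there has valuation at most $\beta r_n<\frac12$ on the annulus concerned. So the method converges, and the correction has valuation $>\frac12\geq r_n$. By \eqref{diff} again, $B_n$ is a finite \'etale Galois cover, with group $H$, of the annulus $0<v_p(T)\leq r_n$ over $\qp$.

\subsection{The bound in terms of the conductor}

\begin{lemma}\label{bound}
Suppose that $m\geq v_p(q)$ and $2\beta r_m<1$. Then $\Delta$ has level $m$. If moreover $\iota_m(\Delta_m)\subseteq L_m[[t]]\otimes V$, then $m$ is admissible.
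\end{lemma}

\begin{proof}
For $n\geq m$, put $\Delta^{(n)}=(B_n[\ell_T]\otimes W)^{H,N=0}$. By the nilpotence of $N$ on $W$ and Galois descent, $\Delta^{(n)}$ is a finite projective, hence free, $\E_n$-module whose extension of scalars to $B_n[\ell_T]$ is $B_n[\ell_T]\otimes W$. By faithful flatness, a basis of $\Delta^{(m)}$ is a basis of each $\Delta^{(n)}$, and its image under $\varphi$ is a basis of $\Delta^{(m+1)}$. So $\Delta$ has level $m$, and $\Delta_m=\Delta^{(m)}$.

Give $B_m[\ell_T]\otimes W$ the Gauss valuation on the circle $v_p(T)=r_m$, using the powers of $\ell_T$ and a basis of $W$. On $\Delta_m$ it differs by a bounded amount from the valuation defined by a basis of $\Delta_m$. On $B_m$ we have $\partial=(1+T)P'(X)^{-1}\frac d{dX}$, which lowers the valuation by at most $(\beta+\frac1e)r_m$. This is at most $\frac34$, because $r_m\leq\frac12$, and either $e\geq2$ or $\beta=0$. Also $\partial\ell_T=1+T^{-1}$ has valuation $-r_m$. So $\partial$ lowers the valuation of $B_m[\ell_T]\otimes W$ by at most $\frac34$. We conclude by \eqref{taylor}, as in Lemma \ref{large}.
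\end{proof}

\begin{remark}\label{RJlevel}
The integer $m=m(\Delta)$ of \cite{RJ} is taken to satisfy $\iota_m(\Delta_m)\subseteq L_m[[t]]\otimes V$ and $r_m<(\delta_K+1)^{-1}$, where $\delta_K\geq e\beta$ is a discriminant exponent (see Prop.~I.3 and \S I.3.2 there). The inequality implies $m\geq v_p(q)$ and $2\beta r_m<1$. So this integer is admissible.
\end{remark}

\begin{proposition}
The integer $m=c_K+2$ is admissible.
\end{proposition}

\begin{proof}
We use two facts about the upper numbering (\cite[Ch.~IV]{Ser}, \cite[\S3.3]{Win}).
\begin{itemize}
\item In a finite Galois extension of local fields with group $J$, the different has valuation $\int_{-1}^\infty(1-|J^x|^{-1})\,dx$, for the normalised valuation of the base field.
\item For an integer $i\geq0$, the group $\G^i\cap\G_{F_\infty}$ is the ramification group of $\mathbf F_p((T))$ of index $p^i-1$. For $i\geq1$, the group $\G^i$ maps onto $\Gamma_i$ and is the ramification group of $F_i$ of index $p^i-1$.
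\end{itemize}
Since $\G^{c_K}$ fixes $K$, they give $\beta<p^{c_K}$, and hence $2\beta r_m<1$.

By Lemma \ref{bound}, it remains to show that $L_m[[t]]\otimes\Delta_m$ has a basis fixed by $\Gamma$. Its horizontal sections span it, and they map isomorphically onto the fibre of $\Delta_m$ at $\zeta_{p^m}-1$. By Hilbert's Theorem 90 for $F_m/\qp$, it is enough to show that $\Gamma_m$ acts trivially on this fibre.

The fibre embeds in $E[\ell_T]\otimes W$, where $E$ is the fibre of $B_m$. The equation $P(X)=\zeta_{p^m}-1$ is Eisenstein, so $E$ is a field. It is Galois over $F_m$, and its different has valuation $\beta$ by \eqref{diff}. For large $n$, the map $f\mapsto[\iota_n\varphi^{n-m}f]_0$ embeds $E$ in $\overline{\mathbf Q}_p$, compatibly with $\G$.

If $\mathrm{Gal}(E/F_m)^{p^m-1}$ were nontrivial, the first fact would give $\beta\geq p^m/2>p^{c_K}$. So $\G^m$ fixes $E$. It fixes $W$ because $m\geq c_K$. It fixes $\ell_T$ in the fibre, because $\log(g(T)/T)$ vanishes at $\zeta_{p^m}-1$ for $g\in\Gamma_m$. As $\G^m$ maps onto $\Gamma_m$, this completes the proof of the proposition and of Theorem \ref{main}.
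\end{proof}

\end{document}
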